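\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts,amsthm}
\numberwithin{equation}{section}

\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dvh}{\mathrm{div}_{h}\,}
\newcommand{\nablah}{\nabla_{h}}
\newcommand{\HH}{\mathcal H}
\newcommand{\us}{\underline\sigma}
\newcommand{\up}{\underline p}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\allowdisplaybreaks
\begin{document}

\title[Non-isentropic compressible primitive equations]
{A short proof of local well-posedness for the non-isentropic compressible primitive equations with vertical diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the compressible primitive equations the vertical velocity has no evolution equation, and recovering it from the other unknowns costs one derivative. Klein, Li, Liu, and Titi proved that the non-isentropic system without gravity, with only vertical heat diffusion, is nevertheless locally well-posed for initial velocity and pressure in $H^3$ and initial density in $H^2$. We give a short, self-contained proof of their theorem. It uses a single energy estimate, for the difference of two states. Applied to a state and its translates, this estimate gives the a priori bounds. Applied to two Galerkin approximations it gives their convergence, and applied to two solutions it gives uniqueness and continuous dependence.
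\end{abstract}

\maketitle

\section{Introduction}

The compressible primitive equations describe the large scale motion of the atmosphere. They come from the compressible Navier-Stokes equations in a thin layer, where the hydrostatic balance takes the place of the equation for the vertical momentum; see \cite{LTW}.

This paper concerns the non-isentropic system without gravity, in which heat diffuses in the vertical direction only:
\begin{equation}\label{CPE}
\begin{cases}
\dt \rho + \dvh (\rho v)  + \dz (\rho w) = 0, \\
\dt (\rho v) + \dvh(\rho v\otimes v) + \dz(\rho w v) + \nablah p = \dvh \mathbb S_h + \mu \dz^2 v, \\
\dz p = 0, \\
\frac{1}{\gamma-1}\bigl(\dt p + \dvh(p v) + \dz (pw) \bigr) + p(\dvh v + \dz w) = \kappa \dz^2 \theta+Q(\nabla v),
\end{cases}
\end{equation}
where $p=R\rho\theta$ and
$$
\mathbb S_h = \mu (\nablah v + \nablah^\top v) + \lambda \dvh v\, \mathbb I_2,\qquad
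Q(\nabla v)=\mathbb S_h:\nablah v+\mu|\dz v|^2 .
$$
The unknowns are the density $\rho$, the horizontal velocity $v\in\mathbb R^2$, the vertical velocity $w$, and the pressure $p$. The subscript $h$ refers to the variables $(x,y)$. The constants satisfy $\gamma>1$ and $\mu,\,\mu+\lambda,\,\kappa,\,R>0$. The system is posed in $\mathcal O:=\mathbb T^2\times(0,1)$, with $\dz\theta$, $\dz v$, and $w$ vanishing at $z=0,1$.

For isentropic flows, local strong solutions were constructed by Liu and Titi \cite{LT}. A Lagrangian approach was developed by Hieber, Iida, Roy, and Z\"ochling \cite{HIRZ}, and global strong solutions with large data in two dimensions were obtained in \cite{HJMZ}. The incompressible equations are globally well-posed in three dimensions by the work of Cao and Titi \cite{CT}; see \cite{CLT} for the case of only vertical diffusion.

Less is known for non-isentropic compressible flows. Z\"ochling \cite{Z} treats the system with gravity and full heat diffusion, for data near an equilibrium. The local well-posedness of \eqref{CPE} for large data is due to Klein, Li, Liu, and Titi \cite{KLLT}, whose proof is the only earlier one known to us. Our purpose is to give a simpler proof of their theorem.

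We first recall the reformulation introduced in \cite{KLLT}. Set
$$
\sigma:=\frac1\rho,\qquad \nu:=\frac{(\gamma-1)\kappa}{\gamma R},\qquad \bar f:=\int_0^1f\,dz,\qquad \tilde f:=f-\bar f,
$$
and
\begin{equation}\label{phi}
\phi=\phi(v,p):=\dvh\tilde v+\frac{1}{\gamma p}\left(\tilde v\cdot\nablah p-(\gamma-1)\widetilde{Q(\nabla v)}\right).
\end{equation}
As $p$ does not depend on $z$, the vertical average of the last equation in \eqref{CPE} is an evolution equation for $p$, while its fluctuation says that $\dz w=\nu\dz^2\sigma-\phi$. In this way \eqref{CPE} becomes
\begin{gather}
\dt v+(v\cdot\nablah)v+w\dz v+\sigma\nablah p=\mu\sigma\Delta v+(\mu+\lambda)\sigma\nablah\dvh v,\label{EQv}\\
w=\nu\dz\sigma-\int_0^z\phi(v,p)\,dz',\label{EQw}\\
\dt\sigma+v\cdot\nablah\sigma+w\dz\sigma+\sigma(\phi(v,p)-\dvh v)=\nu\sigma\dz^2\sigma,\label{EQs}\\
\dt p+\bar v\cdot\nablah p+\gamma p\,\dvh\bar v=(\gamma-1)\overline{Q(\nabla v)},\label{EQp}
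\end{gather}
with the boundary and initial conditions
\begin{gather}
v,\sigma,p\ \text{ periodic in }x,y,\qquad \dz v|_{z=0,1}=0,\qquad \dz\sigma|_{z=0,1}=0,\label{BC}\\
(v,\sigma,p)|_{t=0}=(v_0,\sigma_0,p_0).\label{IC}
\end{gather}

We write $\|\cdot\|_q$ for the $L^q$ norm and $H^k$ for the $L^2$-based Sobolev spaces. Part (i) of the following theorem is \cite[Theorem 1.1]{KLLT}. Part (ii) with $k=0$ is the continuous dependence estimate obtained in the proof of that theorem.

\begin{theorem}\label{thmmain}
{\rm (i)} Let $\us,\up>0$, and let $v_0\in H^3(\mathcal O)$, $\sigma_0\in H^2(\mathcal O)$, $p_0\in H^3(\mathbb T^2)$ satisfy
$$
\sigma_0\geq\us,\quad p_0\geq\up,\quad \dz v_0|_{z=0,1}=0,\quad \dz\sigma_0|_{z=0,1}=0 .
$$
There is a time $\mathcal T_0>0$, depending only on $\gamma,\nu,\mu,\lambda,\us,\up$, and
$$
X_0:=\|v_0\|_{H^3}^2+\|\sigma_0\|_{H^2}^2+\|p_0\|_{H^3}^2,
$$
such that \eqref{EQv}--\eqref{IC} has exactly one solution on $\mathcal O\times(0,\mathcal T_0)$ with
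\begin{equation}\label{CLASS}
\begin{aligned}
&\sigma\geq\us/2\ \text{ on }\mathcal O\times[0,\mathcal T_0],\qquad p\geq\up/2\ \text{ on }\mathbb T^2\times[0,\mathcal T_0],\\
&v\in C([0,\mathcal T_0]; H^2(\mathcal O))\cap L^\infty(0,\mathcal T_0; H^3(\mathcal O))\cap L^2(0,\mathcal T_0; H^4(\mathcal O)),\\
&\sigma\in C([0,\mathcal T_0]; H^1(\mathcal O))\cap L^\infty(0,\mathcal T_0; H^2(\mathcal O)),\\
&p\in C([0,\mathcal T_0]; H^2(\mathbb T^2))\cap L^\infty(0,\mathcal T_0; H^3(\mathbb T^2)),\\
&\dz\sigma,\ \dt v\in L^2(0,\mathcal T_0; H^2(\mathcal O)),\\
&\dt\sigma\in L^2(0,\mathcal T_0; H^1(\mathcal O)),\qquad \dt p\in L^2(0,\mathcal T_0; H^2(\mathbb T^2)).
\end{aligned}
\end{equation}

{\rm (ii)} Let $(\delta v,\delta\sigma,\delta p)$ be the difference of two solutions of \eqref{EQv}--\eqref{BC} that satisfy \eqref{CLASS} with some time $\mathcal T$ in place of $\mathcal T_0$. Put
$\mathcal E_k:=\|\delta v\|_{H^{k+1}}^2+\|\delta\sigma\|_{H^k}^2+\|\delta p\|_{H^{k+1}}^2$. Then
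$$
\sup_{0\leq t\leq\mathcal T}\mathcal E_k(t)+\int_0^{\mathcal T}\left(\|\delta v\|_{H^{k+2}}^2+\|\dz\delta\sigma\|_{H^k}^2\right)dt\leq C\mathcal E_k(0),\qquad k=0,1,
$$
where $C$ depends only on $\gamma,\nu,\mu,\lambda,\us,\up,\mathcal T$, and bounds for the two solutions in the spaces \eqref{CLASS}.
\end{theorem}

Let us comment on the proof. In \cite{KLLT}, a horizontal diffusion of size $\epsilon$ is added to \eqref{EQs} and \eqref{EQp}, and the new system is solved by linear parabolic theory and a contraction argument. Its solutions are controlled by commutator estimates at the top order, a comparison principle, and a further $\epsilon$-dependent estimate. The limit $\epsilon\to0$ is taken by compactness. Finally, the difference of two solutions is estimated.

Of these steps we keep only the last, and deduce everything else from it. Write the system as $\dt U=F(U)$ for $U=(v,\sigma,p)$, and let $\HH^k=H^{k+1}\times H^k\times H^{k+1}$, so that the data lie in $\HH^2$. Let $A$ be the identity minus the viscous operator. We make two observations.

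First, for an inner product adapted to $A$, the viscosity, the heat diffusion, and the top order part $\nu\dz\sigma\dz v$ of $w\dz v$ combine into one positive definite $3\times3$ matrix acting on $(Av,\dz\sigma)$. A one-sided Lipschitz estimate for $F$ in $\HH^1$ then follows from elementary product inequalities (Proposition \ref{PROP-KEY}).

Second, after reflection in $z$, the integral in \eqref{EQw} can be written as a Fourier multiplier, and $F$ then commutes with all translations, including the vertical ones. Comparing $U$ with its translates turns the difference estimate in $\HH^1$ into the a priori estimate in $\HH^2$ (Corollary \ref{COR-APR}). That estimate closes because the Lipschitz constant grows only linearly in the dissipation norm $\|v\|_{H^4}+\|\dz\sigma\|_{H^2}$. The only existence theorem we then need is the one for ordinary differential equations.

Several ingredients come from earlier work. Besides the reformulation and the function spaces, we take from \cite{KLLT} the use of interpolation to gain half a power of the dissipation norm, and the idea of weighting $\sigma$ more heavily than $v$ in the difference estimate. Reflection in $z$ is customary for the primitive equations; see \cite{CLT} and \cite[Appendix B]{KLLT}. Gaining a derivative by comparison with translates is the principle behind Nirenberg's difference quotients \cite{N} and the $BV$ bound in Kruzhkov's theory \cite{K}. Proposition \ref{PROP-KEY} is a local monotonicity inequality, in the spirit of \cite{Liu,LR}. Showing that truncated solutions are bounded in a high norm and Cauchy in a lower one is also standard; see \cite[Section 3.2]{MB} and \cite{FMRR}. No result of these works is used below.

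The paper is organized as follows. In Section \ref{sec2} we pass to a periodic system, prove the difference estimate, and derive uniform bounds for the Galerkin approximations. Theorem \ref{thmmain} is proved in Section \ref{sec3}.

\section{The periodic system}\label{sec2}

\subsection{Some calculus inequalities}
From now on, function spaces are over the torus $\Omega:=\mathbb T^2\times(\mathbb R/2\mathbb Z)$ unless another domain is shown. Functions on $\mathbb T^2$ are regarded as functions on $\Omega$ independent of $z$. We use the norms $\|f\|_{H^k}=\|(1-\Delta)^{k/2}f\|_2$, whose inner products satisfy
\begin{equation}\label{REC}
\langle f,g\rangle_{k+1}=\langle f,g\rangle_k+\sum_{j=1}^3\langle\partial_jf,\partial_jg\rangle_k .
\end{equation}
Recall the Sobolev, interpolation, and Agmon inequalities in three dimensions:
\begin{equation}\label{SOB}
\begin{gathered}
\|f\|_6\leq C\|f\|_{H^1},\qquad \|f\|_3\leq C\|f\|_2^{1/2}\|f\|_{H^1}^{1/2},\\
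\|f\|_\infty\leq C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}.
\end{gathered}
\end{equation}
They imply
\begin{align}
\|fg\|_{H^k}&\leq C\|f\|_{H^1}^{1/2}\|f\|_{H^2}^{1/2}\|g\|_{H^k},&&k=0,1,\label{PROD1}\\
\|fg\|_{H^k}&\leq C\|f\|_{H^2}\|g\|_{H^k},&&k=0,1,2,\label{PROD2}\\
|\langle b\cdot\nablah g,g\rangle_k|&\leq C\|b\|_{H^3}\|g\|_{H^k}^2,&&k=0,1,2,\quad g\in H^{k+1}.\label{TRANS}
\end{align}
Indeed, \eqref{PROD1} follows from $\|fg\|_2\leq\|f\|_\infty\|g\|_2$ and
$$
\|\nabla(fg)\|_2\leq\|f\|_\infty\|\nabla g\|_2+\|\nabla f\|_3\|g\|_6 .
$$
It contains \eqref{PROD2} for $k\leq1$, and gives the case $k=2$ when applied to $f\nabla g$ and $g\nabla f$. For $k=0$, \eqref{TRANS} is an integration by parts. The cases $k=1,2$ follow by induction from \eqref{REC}, \eqref{PROD2}, and $\partial_j(b\cdot\nablah g)=b\cdot\nablah\partial_jg+\partial_jb\cdot\nablah g$.

\subsection{The periodic system and its structure}\label{sec22}
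The words even and odd will refer to the variable $z$. A function in $H^1(\mathcal O)$ has its even extension in $H^1(\Omega)$, and also its odd extension if it vanishes at $z=0,1$. Applying this to the derivatives of $f$, we see that even extension is a bounded map
\begin{equation}\label{EXT}
\{f\in H^m(\mathcal O):\dz f|_{z=0,1}=0\}\longrightarrow H^m(\Omega),\qquad m=2,3,
\end{equation}
and that odd extension is bounded from $\{f\in H^2(\mathcal O):f|_{z=0,1}=0\}$ to $H^2(\Omega)$. Conversely, every even $f\in H^2(\Omega)$ satisfies $\dz f|_{z=0,1}=0$.

For $f$ on $\Omega$, let $\bar f:=\frac12\int_{-1}^1f\,dz$ and $\tilde f:=f-\bar f$, and define $Jf$ by
$$
\dz Jf=\tilde f,\qquad \overline{Jf}=0 .
$$
These three operations are bounded Fourier multipliers. Define $\phi$ on $\Omega$ by \eqref{phi}. Since $p$ is independent of $z$, we have $\bar\phi=0$, and so $\dz J\phi=\phi$. Set
$$
A:=1-\mu\Delta-(\mu+\lambda)\nablah\dvh .
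$$
For $U=(v,\sigma,p)$ we consider on $\Omega$ the system
\begin{equation}\label{SYS}
\dt U=F(U):=
\begin{pmatrix}
-\sigma Av-\nu\dz\sigma\,\dz v-N_1\\[2pt]
\dz(\nu\sigma\dz\sigma+N_2)-2\nu(\dz\sigma)^2+N_3-v\cdot\nablah\sigma\\[2pt]
N_4-\bar v\cdot\nablah p
\end{pmatrix},
\end{equation}
where
\begin{align*}
N_1&:=(v\cdot\nablah)v-(J\phi)\dz v+\sigma\nablah p-\sigma v, & N_2&:=\sigma J\phi,\\
N_3&:=\sigma(\dvh v-2\phi), & N_4&:=(\gamma-1)\overline{Q(\nabla v)}-\gamma p\,\dvh\bar v .
\end{align*}
The map $F$ commutes with all translations of $\Omega$. It sends even triples to even triples, because $\dz$ and $J$ both reverse parity.

If $U$ is even, the two definitions of the vertical average agree, and $J\phi$ is odd, so that $J\phi=\int_0^z\phi\,dz'$. Thus \eqref{EQw} reads $w=\nu\dz\sigma-J\phi$, and
$$
\nu\sigma\dz^2\sigma-w\dz\sigma=\dz(\nu\sigma\dz\sigma+\sigma J\phi)-2\nu(\dz\sigma)^2-\sigma\phi .
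$$
Hence, for even $U$, system \eqref{SYS} on $\Omega$ is the same as \eqref{EQv}--\eqref{EQp} on $\mathcal O$. We do not assume evenness in the estimates for $F$, since vertical translations do not preserve it.

Fix $\ell>0$, which will be a bound for $|\dz v|$, and put
$$
K:=\frac1{2\nu}+\frac{2\nu\ell^2}{\us^2}.
$$
For $k=0,1,2$, let $\HH^k$ be the space of $U=(v,\sigma,p)\in H^{k+1}\times H^k\times H^{k+1}$ with $\dz p=0$, equipped with the inner product
$$
(U,U')_k:=\langle A^{1/2}v,A^{1/2}v'\rangle_k+K\langle\sigma,\sigma'\rangle_k+\langle p,p'\rangle_{k+1}.
$$
The symbol $(1+\mu|\xi|^2)\mathbb I_2+(\mu+\lambda)\xi_h\otimes\xi_h$ of $A$ is symmetric and comparable to $(1+|\xi|^2)\mathbb I_2$, so the norm of $\HH^k$ is equivalent to the usual one. These inner products also satisfy \eqref{REC}. Given $M>0$, we work in the translation invariant set
$$
\mathcal S:=\left\{U\in\HH^2:\ \|U\|_{\HH^2}\leq M,\ \ \sigma\geq\us/2,\ \ p\geq\up/2,\ \ |\dz v|\leq\ell\right\}.
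$$
In the rest of the paper, $C$ denotes constants depending only on $\gamma,\nu,\mu,\lambda,\us,\up,\ell$, and $M$.

The principal part of $F$ is described by
$$
\Lambda U:=\begin{pmatrix}Av\\ \dz\sigma\end{pmatrix},\qquad
B(U):=\begin{pmatrix}\sigma\mathbb I_2&\nu\dz v\\0&K\nu\sigma\end{pmatrix}.
$$
The norm $\|\Lambda U\|_{H^k}$ is equivalent to $\|v\|_{H^{k+2}}+\|\dz\sigma\|_{H^k}$. In particular,
\begin{equation}\label{LAM}
\|\Lambda U\|_{H^k}\leq C\|U\|_{\HH^{k+1}},\qquad k=0,1 .
\end{equation}
By Young's inequality and the choice of $K$, for $U\in\mathcal S$ and $\eta=(\eta_h,\eta_3)\in\mathbb R^3$,
\begin{equation}\label{POS}
B(U)\eta\cdot\eta\geq\frac{\us}2|\eta_h|^2-\nu\ell|\eta_h||\eta_3|+\left(\frac{\us}{4}+\frac{\nu^2\ell^2}{\us}\right)\eta_3^2\geq\frac{\us}4|\eta|^2 .
\end{equation}

\subsection{Conditional energy estimates}
For $U_1,U_2\in\mathcal S$ and a map $N$ defined on $\mathcal S$, write $\delta N:=N(U_1)-N(U_2)$, so that
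\begin{equation}\label{LEIB}
\delta(NN')=N(U_1)\,\delta N'+(\delta N)\,N'(U_2).
\end{equation}
We call $N$ \emph{admissible} if, for all $U,U_1,U_2\in\mathcal S$,
$$
\|N(U)\|_{H^2}\leq C\qquad\text{and}\qquad\|\delta N\|_{H^k}\leq C\|\delta U\|_{\HH^k},\quad k=0,1 .
$$

\begin{proposition}\label{PROP-ADM}
The maps $1/\sigma$, $B$, and $N_1,\dots,N_4$ are admissible. Moreover, if $U\in\mathcal S$ and $\Lambda U\in H^2$, then
\begin{equation}\label{FBOUND}
\|F(U)\|_{\HH^1}\leq C(1+\|\Lambda U\|_{H^2}).
\end{equation}
\end{proposition}

\begin{proof}
The maps $v,\nabla v,\sigma,p,\nablah p$ are admissible by the definition of $\HH^k$. So is $1/p$: it is bounded in $H^2$ because $|\nabla^2(1/p)|\leq C(|\nabla^2p|+|\nabla p|^2)$ and $H^1\subset L^4$, and \eqref{PROD2} applies to $\delta(1/p)=-\delta p/(p_1p_2)$. The same argument works for $1/\sigma$. Admissibility is preserved by linear combinations, by vertical averaging, and by $J$. By \eqref{PROD2} and \eqref{LEIB}, it is also preserved by products. This proves the first assertion.

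By \eqref{PROD2}, the products $\sigma Av$, $\dz\sigma\dz v$, $\sigma\dz\sigma$, $\bar v\cdot\nablah p$ are bounded in $H^2$ by the right side of \eqref{FBOUND}, and the products $(\dz\sigma)^2$, $v\cdot\nablah\sigma$ are bounded in $H^1$ by the same quantity. Together with the bounds on $N_1,\dots,N_4$, this gives \eqref{FBOUND}.
\end{proof}

The next proposition is the main estimate of the paper.

\begin{proposition}\label{PROP-KEY}
Let $U_1,U_2\in\mathcal S$, and suppose that
$$
D:=1+\|\Lambda U_1\|_{H^2}+\|\Lambda U_2\|_{H^2}<\infty .
$$
Then
\begin{equation}\label{KEY}
(\delta F,\delta U)_k+\frac{\us}8\|\Lambda\delta U\|_{H^k}^2\leq CD\|\delta U\|_{\HH^k}^2,\qquad k=0,1 .
\end{equation}
\end{proposition}

\begin{proof}
Put $f:=\Lambda\delta U$, $\alpha:=\|\delta U\|_{\HH^k}$, and $\beta:=\|f\|_{H^k}$. By \eqref{PROD1} and \eqref{LAM},
\begin{equation}\label{HALF}
\|g\,\Lambda U_i\|_{H^k}\leq CD^{1/2}\|g\|_{H^k},\qquad g\in H^k,\quad i=1,2 .
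\end{equation}
In $(\delta F,\delta U)_k$, the first component of $\delta F$ is paired in $H^k$ with $A\delta v$. In the second component we move the outer derivative $\dz$ onto $\delta\sigma$. With $N:=(N_1,KN_2)$, this gives $(\delta F,\delta U)_k=I_1+I_2+I_3$, where
\begin{align*}
I_1&:=-\langle\delta(B\Lambda U+N),f\rangle_k,\\
I_2&:=K\big\langle\delta\big(N_3-2\nu(\dz\sigma)^2\big),\delta\sigma\big\rangle_k+\langle\delta N_4,\delta p\rangle_{k+1},\\
I_3&:=-K\langle\delta(v\cdot\nablah\sigma),\delta\sigma\rangle_k-\langle\delta(\bar v\cdot\nablah p),\delta p\rangle_{k+1}.
\end{align*}

For $I_1$, write $\delta(B\Lambda U)=B(U_1)f+(\delta B)\Lambda U_2$. We claim that
$$
\langle B(U_1)f,f\rangle_k\geq\frac{\us}4\beta^2-C\alpha^{1/2}\beta^{3/2}.
$$
For $k=0$ this follows from \eqref{POS}. For $k=1$, use \eqref{REC} and apply \eqref{POS} to $f$ and to each $\partial_jf$. What remains is $\sum_j\int_\Omega(\partial_jB(U_1))f\cdot\partial_jf$, whose absolute value is at most
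$$
C\|\nabla B(U_1)\|_6\|f\|_3\|\nabla f\|_2\leq C\|f\|_2^{1/2}\|f\|_{H^1}^{3/2}\leq C\alpha^{1/2}\beta^{3/2}
$$
by \eqref{SOB} and \eqref{LAM}. This proves the claim. Since $B$ and $N$ are admissible, \eqref{HALF} gives $\|(\delta B)\Lambda U_2+\delta N\|_{H^k}\leq CD^{1/2}\alpha$. Therefore
$$
I_1\leq-\frac{\us}4\beta^2+C\alpha^{1/2}\beta^{3/2}+CD^{1/2}\alpha\beta .
$$

For $I_2$, we have $\|\delta N_3\|_{H^k}\leq C\alpha$ and, by \eqref{HALF},
$$
\|\delta((\dz\sigma)^2)\|_{H^k}=\|(\dz\sigma_1+\dz\sigma_2)\dz\delta\sigma\|_{H^k}\leq CD^{1/2}\beta .
$$
The term $N_4$ is the vertical average of a quadratic form in $(p,\nabla v)$, and $(p,\nabla v)$ is bounded in $H^2$. So \eqref{PROD2} and \eqref{LEIB} give
$$
\|\delta N_4\|_{H^{k+1}}\leq C(\|\delta p\|_{H^{k+1}}+\|\nabla\delta v\|_{H^{k+1}})\leq C(\alpha+\beta).
$$
Hence $I_2\leq C\alpha^2+CD^{1/2}\alpha\beta$.

For $I_3$, expand the differences by \eqref{LEIB}. The terms $v_1\cdot\nablah\delta\sigma$ and $\bar v_1\cdot\nablah\delta p$ contribute at most $C\alpha^2$, by \eqref{TRANS}. The other two satisfy
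$$
\|\delta v\cdot\nablah\sigma_2\|_{H^k}+\|\delta\bar v\cdot\nablah p_2\|_{H^{k+1}}
\leq C\|\delta v\|_{H^{k+1}}\left(\|\sigma_2\|_{H^2}+\|p_2\|_{H^3}\right)\leq C\alpha .
$$
Here we used \eqref{PROD2}, except for the first term when $k=0$, which is at most $\|\delta v\|_6\|\nablah\sigma_2\|_3$. Hence $I_3\leq C\alpha^2$.

Adding the three bounds and using Young's inequality, we obtain
$$
(\delta F,\delta U)_k+\frac{\us}4\beta^2\leq C\left(\alpha^2+\alpha^{1/2}\beta^{3/2}+D^{1/2}\alpha\beta\right)\leq\frac{\us}8\beta^2+CD\alpha^2,
$$
which is \eqref{KEY}.
\end{proof}

\begin{corollary}\label{COR-APR}
Every smooth $U\in\mathcal S$ satisfies
$$
(F(U),U)_2+\frac{\us}{16}\|\Lambda U\|_{H^2}^2\leq C .
$$
\end{corollary}

\begin{proof}
Apply \eqref{KEY} with $k=1$, $U_1=U(\cdot+\tau e_j)$, and $U_2=U$. Divide by $\tau^2$ and let $\tau\to0$. Since $F$ commutes with translations and $F(U)$ is smooth, we get
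$$
(\partial_j[F(U)],\partial_jU)_1+\frac{\us}8\|\partial_j\Lambda U\|_{H^1}^2\leq C(1+\|\Lambda U\|_{H^2}),\qquad j=1,2,3,
$$
where we used $\|\partial_jU\|_{\HH^1}\leq M$. By \eqref{FBOUND} and \eqref{LAM}, the same inequality holds with $\partial_j$ omitted. By \eqref{REC}, the sum of these four inequalities is
$$
(F(U),U)_2+\frac{\us}8\|\Lambda U\|_{H^2}^2\leq C(1+\|\Lambda U\|_{H^2}),
$$
and Young's inequality finishes the proof.
\end{proof}

\subsection{$n$-independent a priori estimates}
Let $U_0$ be the even extension of the data in Theorem \ref{thmmain}. By \eqref{EXT}, $U_0\in\HH^2$. We first choose $\ell$, which fixes $K$ and the norms, and then $M$, so that
$$
\|\dz v_0\|_\infty\leq\ell-1,\qquad \|U_0\|_{\HH^2}^2\leq M^2-2 .
$$
Both can be chosen in terms of $\nu,\mu,\lambda,\us$, and $X_0$ alone. By Agmon's inequality,
$$
\|(\dz v-\dz v_0,\sigma-\sigma_0,p-p_0)\|_\infty\leq C\|U-U_0\|_{\HH^1}^{1/2}\|U-U_0\|_{\HH^2}^{1/2}.
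$$
So there is $r>0$, depending on the same quantities as $C$, such that
\begin{equation}\label{INT}
\|U\|_{\HH^2}^2\leq M^2-1,\quad\|U-U_0\|_{\HH^1}\leq r\quad\Longrightarrow\quad U\in\operatorname{int}\mathcal S,
\end{equation}
where the interior is taken in $\HH^2$.

Let $P_n$ be the projection onto the Fourier modes $|\xi|\leq n$. It is orthogonal in each $\HH^k$, and
\begin{equation}\label{TAIL}
\|(1-P_n)U\|_{\HH^1}\leq n^{-1}\|U\|_{\HH^2}.
\end{equation}
Let $E_n$ be the finite dimensional space of even triples in $P_n\HH^2$. The Galerkin system
\begin{equation}\label{GAL}
\dt U^n=P_nF(U^n),\qquad U^n(0)=P_nU_0,
\end{equation}
is an ordinary differential equation, with a smooth vector field on the open subset $\{\min p>0\}$ of $E_n$.

\begin{proposition}\label{PROP-GAL}
There is $\mathcal T_0\in(0,1]$, depending only on $\gamma,\nu,\mu,\lambda,\us,\up$, and $X_0$, such that for all $n\geq2M/r$ the solution of \eqref{GAL} exists on $[0,\mathcal T_0]$, takes values in $\mathcal S$, and satisfies
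\begin{equation}\label{UNIF}
\int_0^{\mathcal T_0}\left(\|\Lambda U^n\|_{H^2}^2+\|\dt U^n\|_{\HH^1}^2\right)dt\leq C .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{TAIL}, $\|P_nU_0-U_0\|_{\HH^1}\leq r/2$, so $U^n(0)\in\operatorname{int}\mathcal S$ by \eqref{INT}. As $\mathcal S\cap E_n$ is a compact subset of $\{\min p>0\}$, the solution exists up to and including the first time $T_n$ at which it reaches the boundary of $\mathcal S$. If there is no such time, the solution is global and we put $T_n=\infty$.

Let $t\leq\min\{T_n,1\}$. Since $\frac{d}{dt}\|U^n\|_{\HH^2}^2=2(F(U^n),U^n)_2$, Corollary \ref{COR-APR} gives
$$
\|U^n(t)\|_{\HH^2}^2+\frac{\us}8\int_0^t\|\Lambda U^n\|_{H^2}^2ds\leq M^2-2+C_1t .
$$
By \eqref{FBOUND}, it follows that $\int_0^t\|\dt U^n\|_{\HH^1}^2ds\leq C_2$, and hence
$$
\|U^n(t)-U_0\|_{\HH^1}\leq\frac r2+(C_2t)^{1/2}.
$$
The positive constants $C_1,C_2$ depend on the same quantities as $C$. Set
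$$
\mathcal T_0:=\min\left\{1,\frac1{C_1},\frac{r^2}{4C_2}\right\}.
$$
If $T_n\leq\mathcal T_0$, these bounds and \eqref{INT} would give $U^n(T_n)\in\operatorname{int}\mathcal S$, a contradiction. So $T_n>\mathcal T_0$, and \eqref{UNIF} follows.
\end{proof}

\section{Proof of the main result}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thmmain}]
\emph{Existence.} Let $n\geq m\geq2M/r$ and $W:=U^n-U^m$. Since $P_nW=W$,
$$
\frac12\frac{d}{dt}\|W\|_{\HH^1}^2=(F(U^n)-F(U^m),W)_1+(F(U^m),(1-P_m)W)_1 .
$$
By \eqref{KEY}, \eqref{FBOUND}, and \eqref{TAIL}, the right side is at most
$$
C\left(1+\|\Lambda U^n\|_{H^2}+\|\Lambda U^m\|_{H^2}\right)\left(\|W\|_{\HH^1}^2+\frac1m\right).
$$
Also $\|W(0)\|_{\HH^1}\leq M/m$. Gr\"onwall's inequality and \eqref{UNIF} give $\|W\|_{\HH^1}^2\leq C/m$ on $[0,\mathcal T_0]$. Thus $U^n$ converges in $C([0,\mathcal T_0];\HH^1)$ to an even triple $U$ with $U(0)=U_0$. The pointwise bounds in the definition of $\mathcal S$ pass to the limit. So do the $\HH^2$ bound and \eqref{UNIF}, by weak lower semicontinuity. Hence $U(t)\in\mathcal S$ for all $t$, and
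\begin{equation}\label{REG}
\begin{gathered}
U\in C([0,\mathcal T_0];\HH^1)\cap L^\infty(0,\mathcal T_0;\HH^2),\\
\Lambda U\in L^2(0,\mathcal T_0;H^2),\qquad\dt U\in L^2(0,\mathcal T_0;\HH^1).
\end{gathered}
\end{equation}

To identify the equation, test \eqref{GAL} with a fixed trigonometric polynomial $\psi$ and integrate in time. For large $n$,
$$
\int_\Omega(U^n(t)-U_0)\cdot\psi=\int_0^t\!\!\int_\Omega F(U^n)\cdot\psi .
$$
The terms $N_i(U^n)$ converge to $N_i(U)$ in $C([0,\mathcal T_0];L^2)$, by admissibility. Once the outer $\dz$ is moved onto $\psi$, every other term of $F(U^n)$ is a product of two factors that converge in $C([0,\mathcal T_0];L^2)$. We may therefore pass to the limit, and $U$ solves \eqref{SYS}. By \eqref{REG} and \eqref{FBOUND}, the equation holds almost everywhere. Since $U$ is even, Subsection \ref{sec22} shows that its restriction to $\mathcal O$ solves \eqref{EQv}--\eqref{IC}. The properties \eqref{CLASS} follow from \eqref{REG} and $U(t)\in\mathcal S$.

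\smallskip
\emph{Continuous dependence and uniqueness.} Let $U_1,U_2$ be the even extensions of two solutions as in part (ii). By \eqref{BC}, $\dt v_i$ satisfies the Neumann condition and $\dz\sigma_i$ vanishes at $z=0,1$. The extension properties in Subsection \ref{sec22} therefore give
$$
U_i\in L^\infty(0,\mathcal T;\HH^2),\qquad\dt U_i\in L^2(0,\mathcal T;\HH^1),\qquad\dz\sigma_i\in L^2(0,\mathcal T;H^2),
$$
and $U_i$ solves \eqref{SYS} almost everywhere. Choose $\ell$, and then $M$, so large that $U_1(t),U_2(t)\in\mathcal S$ for almost all $t$. By the first equation of \eqref{SYS}, Proposition \ref{PROP-ADM}, and \eqref{PROD2},
$$
Av_i=-\frac1{\sigma_i}\big(\dt v_i+\nu\dz\sigma_i\,\dz v_i+N_1(U_i)\big)\in L^2(0,\mathcal T;H^2(\Omega)).
$$
So $D=1+\|\Lambda U_1\|_{H^2}+\|\Lambda U_2\|_{H^2}$ belongs to $L^2(0,\mathcal T)$, with norm controlled by the quantities listed in part (ii). Proposition \ref{PROP-KEY} now gives, for $k=0,1$ and almost all $t$,
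$$
\frac12\frac{d}{dt}\|\delta U\|_{\HH^k}^2+\frac{\us}8\|\Lambda\delta U\|_{H^k}^2\leq CD\|\delta U\|_{\HH^k}^2 .
$$
Part (ii) follows by Gr\"onwall's inequality, and it implies the uniqueness in part (i).
\end{proof}

\end{document}
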